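\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Decomposing complete and almost complete graphs by arbitrary trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ringel's conjecture, that each tree with $m$ edges decomposes $K_{2m+1}$, has been proved for sufficiently large $m$. Llad\'o showed that, if $2m+1$ is a prime and $r\ge 2$, almost all trees with $m$ edges decompose the blow--up $K_{2m+1}(r)$. We prove this for every tree, every $m\ge 1$ and every $r\ge 2$. We also show that every tree with $m$ edges decomposes $K_{2rm}$, $K_{2rm+1}$ and $K_{rm,rm}$ for all $r\ge 2$, and in particular $K_{4m}$, $K_{4m+1}$ and $K_{2m,2m}$. The constructions are elementary and explicit, and they apply to all forests.
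\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A graph $H$ \emph{decomposes} a graph $G$ when the edge set of $G$ can be partitioned into copies of $H$. For trees, the central problem was posed in 1963.

\begin{conjecture}[Ringel \cite{ringel}]\label{conj}
If $T$ is a tree with $m$ edges, then $T$ decomposes $K_{2m+1}$.
\end{conjecture}

Montgomery, Pokrovskiy and Sudakov \cite{mps}, and independently Keevash and Staden \cite{ks}, proved the conjecture for all sufficiently large $m$. Both proofs are long probabilistic arguments, with no explicit threshold on $m$. Without a threshold much less is known, apart from the special classes of trees surveyed by Gallian \cite{gallian}. Yuster \cite{yuster} showed that every tree with $m$ edges decomposes a complete graph of order polynomial in $m$, and K\'ezdy and Snevily \cite{kezdy} obtained order $O(m^3)$.

In the bipartite setting, a conjecture of Graham and H\"aggkvist predicts that every tree with $m$ edges decomposes $K_{m,m}$. For the larger graph $K_{2m,2m}$, H\"aggkvist \cite{haggkvist} dealt with trees having at least $(m+1)/2$ leaves, and Drmota and Llad\'o \cite{dl} with almost all trees.

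We also mention a preprint of Chalise, Clark and Gnang \cite{ccg}, which announces that every tree with $m$ edges decomposes $K_{rm,rm}$ and $K_{2rm+1}$ for all $r\ge1$. This would give Conjecture \ref{conj} in full, and with it the tree case of Theorems \ref{thm:main} and \ref{thm:bip} below and of Theorem \ref{thm:complete} with $t=0$. To our knowledge the claim has not been confirmed, and recent work such as \cite{oke} records the conjecture as proved for large trees. We make no use of it.

Let $K_n(r)$ be the complete multipartite graph with $n$ parts of order $r$. Llad\'o \cite{llado} proved that, for $2m+1$ prime and $r\ge2$, a random tree with $m$ edges asymptotically almost surely decomposes $K_{2m+1}(r)$. By blowing up the decompositions in \cite{mps,ks} one now gets this for all trees, provided that $m$ is large enough. Our main result needs no assumption on the tree or on $m$. Throughout the paper, forests have no isolated vertices and $m\ge1$.

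\begin{theorem}\label{thm:main}
For every $m$ and every $r\ge 2$, every tree with $m$ edges, and more generally every forest with $m$ edges, decomposes $K_{2m+1}(r)$.
\end{theorem}

The method also reaches complete graphs. We write $K_n\setminus K_t$ for $K_n$ with the edges of a clique of order $t$ deleted, which is $K_n$ itself if $t\le 1$.

\begin{theorem}\label{thm:complete}
Let $r\ge 2$ and $0\le t\le r$. Every forest with $m$ edges decomposes
$$K_{2rm+1-t}\setminus K_t.$$
In particular it decomposes $K_{2rm}$ and $K_{2rm+1}$.
\end{theorem}

A more general conjecture of Ringel, recalled in \cite{llado}, says that a tree with $m$ edges decomposes $K_{km+1}$ for every $k\ge2$ for which the number of edges allows it. Theorem \ref{thm:complete} settles this for all $m$ and all even $k\ge 4$. For forests, decompositions of $K_{2rm+1}$ are predicted by a labelling conjecture of El-Zanati, Vanden Eynden and Punnim \cite{evp}. The results of \cite{haggkvist} and \cite{dl} quoted above extend in the same way.

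\begin{theorem}\label{thm:bip}
For all $a,b\ge 2$, every forest with $m$ edges decomposes $K_{am,bm}$.
\end{theorem}

The case $r=2$ gives hosts of four consecutive orders.

\begin{corollary}\label{cor:four}
Every tree with $m$ edges decomposes each of
$$K_{4m-1}\setminus e,\qquad K_{4m},\qquad K_{4m+1},\qquad K_{4m+2}\setminus M,$$
where $e$ is an edge and $M$ is a perfect matching.
\end{corollary}

The star with $m$ edges decomposes no $K_n$ with $1<n<2m$, so the order $4m$ is within a factor two of the optimum for every $m$. The next statement was given in \cite{llado} for random trees and $2m+1$ prime.

\begin{corollary}\label{cor:odd}
Let $r\ge3$ be odd and $t=(r+1)/2$. Every tree with $m+1$ edges decomposes $K_{r(2m+1)+t}\setminus K_t$. In particular it decomposes $K_{6m+5}\setminus e$.
\end{corollary}

For trees, the case $r=1$ of Theorem \ref{thm:main} would be Conjecture \ref{conj} for all $m$. We do not prove that case: our labellings may repeat a label, and we need $r\ge2$ to separate the two vertices which carry it.

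The framework of the proofs comes from earlier work. Decomposing by the translates of a labelled tree goes back to Rosa \cite{rosa}. Setting aside a forest of stars, and separating coincident vertices in a blow--up, follows \cite{haggkvist,dl,llado}. Breadth--first labellings, and labellings with repeated vertex labels, were studied by Van Bussel \cite{vb}. Two ingredients are added here. We pair vertices at distance two and give each pair two consecutive labels, deciding only at the last moment which vertex takes which; this freedom lets us use all edge labels in order, leaving no gaps. We also confine the repetitions to an independent set, which is what leads to complete graphs.

The labelling is constructed in Section \ref{sec:lab}. Section \ref{sec:dec} gives two ways of removing its repetitions, and Section \ref{sec:proofs} deduces the Theorems and Corollaries.

\section{Twofold labellings}\label{sec:lab}

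Let $F$ be a forest with $m$ edges and bipartition $(A,B)$. Given integer labels $f(v)$ on the vertices, the \emph{sum} of an edge $xy$ is $f(x)+f(y)$. A \emph{twofold labelling} of $F$ consists of a map $f:V(F)\to\Z_{\ge0}$ and a set $U\subseteq V(F)$ such that
\begin{enumerate}
\item[(L1)] the sums of the edges are $0,1,\ldots,m-1$, each occurring once;
\item[(L2)] $f$ is injective on each of $A\cap U$, $A\setminus U$, $B\cap U$ and $B\setminus U$;
\item[(L3)] $U$ is an independent set, and $f\ge1$ on $A\cap U$.
\end{enumerate}
Since every vertex lies on an edge, all labels belong to $\{0,\ldots,m-1\}$. In this Section we show that every forest has a twofold labelling for a suitable bipartition. We first label a subforest, and then add two forests of stars.

Suppose that each component of $F$ has a root, and that each root has a grandchild. Let $A$ and $B$ be the sets of vertices of even and of odd depth. Visit the vertices of $A$ in order of nondecreasing depth. If the current vertex $x$ is not yet in a pair and has a grandchild, choose one grandchild $x'$ and form the \emph{pair} $\{x,x'\}$. We call $x$ the \emph{head} of this pair, and the common neighbour of $x$ and $x'$ its \emph{link}. The pairs are disjoint and every root is a head. The vertices of $A$ which end up in no pair are called \emph{loose}. A loose vertex has no grandchild.

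Let $W$ be the set of leaves in $B$. The \emph{core} $F_0$ is the subforest induced by the paired vertices together with $B\setminus W$. The parent of a vertex of $B\setminus W$ has a grandchild, so it is paired. The parent of a nonroot vertex of $A$ lies in $B\setminus W$. Thus $F$ is obtained from $F_0$ by attaching first the loose vertices, and then the vertices of $W$, to their parents.

\begin{lemma}\label{lem:core}
Suppose that there are $p\ge 1$ pairs and that $F_0$ has $s$ edges. There are a numbering $P_0,\ldots,P_{p-1}$ of the pairs and a map $f:V(F_0)\to\Z_{\ge0}$ such that
\begin{enumerate}
\item[(i)] the sums of the edges of $F_0$ are $0,1,\ldots,s-1$;
\item[(ii)] the two vertices of $P_j$ have labels $j$ and $j+1$, in some order;
\item[(iii)] the labels on $B\setminus W$ are pairwise distinct and at most $s-p-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We describe a procedure, establish its invariants, and check that it labels the whole core.

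\medskip
{\bf Step 1.} The procedure.

By a \emph{child of a pair} we mean a vertex of $B\setminus W$ whose parent is in that pair. The link of a pair is adjacent to both of its vertices, and each other child of the pair is adjacent to just one of them. If $y$ is a child of a pair $P$, then the neighbours of $y$ in $F_0$ outside $P$ are children of $y$ and are heads of other pairs.

Pairs receive the indices $0,1,2,\ldots$ in turn, and they are labelled in the order of their indices. A pair is \emph{waiting} if it has an index but no labels yet. We keep a counter $c$, which is the next sum to be used, and a list of vertices of $B\setminus W$, from which nothing is ever removed.

Whenever a pair $P_j$ receives its labels $j$ and $j+1$, we append its children to the list: first those adjacent only to the vertex of $P_j$ labelled $j$, then the link, and then those adjacent only to the vertex of $P_j$ labelled $j+1$. For such a child $y$, let $\alpha(y)$ and $\beta(y)$ be the least and the greatest label of a neighbour of $y$ in $P_j$. The block appended for $P_j$ starts with $\alpha=j$ and ends with $\beta=j+1$. Hence, both within blocks and between blocks,
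\begin{equation}\label{eq:chain}
\alpha(y')=\beta(y)\quad\text{whenever $y'$ immediately follows $y$ in the list.}
\end{equation}

To start, set $c=0$ and give the first indices to the pairs which contain a root. Label each of these pairs $P_j$ in turn, with $j$ on the root and $j+1$ on the other vertex. Any other pair will receive its index $j$ when the parent $y$ of its head is labelled, and at that moment we put
$$\tau_j=f(y)+j.$$
The edge from $y$ to the head will have sum $\tau_j$ or $\tau_j+1$, depending on how $P_j$ is labelled. Now repeat the following moves for as long as possible.
\begin{enumerate}
\item[(a)] If some pair is waiting, and the first waiting pair $P_j$ has $\tau_j\le c$, give its head the label $j+c-\tau_j$ and give its other vertex the remaining element of $\{j,j+1\}$. Increase $c$ by one.
\item[(b)] If (a) does not apply and the list has an unlabelled vertex, take the first such vertex $y$ and put $f(y)=c-\alpha(y)$. Replace $c$ by $f(y)+\beta(y)+1$, an increase of one or two. Give the next unused indices, in any order, to the pairs whose heads are children of $y$.
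\end{enumerate}

\medskip
{\bf Step 2.} The following hold at the start and after every move.
\begin{enumerate}
\item[(I1)] The edges of $F_0$ with both ends labelled have sums $0,\ldots,c-1$, each once.
\item[(I2)] The labels assigned along the list are nonnegative and strictly increasing, and $c\ge f(y)+\beta(y)+1$ for every labelled vertex $y$ of the list.
\item[(I3)] Every waiting pair $P_j$ satisfies $c\le\tau_j+1$.
\end{enumerate}
They are trivial at the start, so assume that they hold before some move. By (I2), the label of the parent of the head of $P_j$ is nondecreasing in $j$. Therefore the numbers $\tau_j$ defined so far are strictly increasing in $j$.

Suppose that the move is (a). By (I3) we have $c-\tau_j\in\{0,1\}$, so the move is well defined. The only edge whose labelling is completed joins the head of $P_j$ to its parent, and its sum is $c$. This gives (I1), while (I2) is unaffected. Every pair $P_k$ which is still waiting has $k>j$, so that
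$$c+1\le\tau_j+2\le\tau_k+1,$$
which is (I3).

Suppose that the move is (b), and let $y$ be a child of $P_i$. The completed edges are the one or two edges from $y$ to $P_i$. Their sums run from $f(y)+\alpha(y)=c$ to $f(y)+\beta(y)$, which gives (I1). If $y$ is first in the list, this is the first move and $f(y)=0$. Otherwise let $y^-$ be its predecessor. By (I2) and \eqref{eq:chain},
$$f(y)=c-\alpha(y)\ge f(y^-)+\beta(y^-)+1-\alpha(y)=f(y^-)+1,$$
and (I2) follows. A pair $P_k$ which was already waiting had $c\le\tau_k-1$, because (a) did not apply. As the counter grows by at most two, (I3) persists for $P_k$. A pair $P_k$ which has just received its index has $k\ge i+1\ge\beta(y)$, so the new value of the counter is
$$f(y)+\beta(y)+1\le f(y)+k+1=\tau_k+1.$$
Thus (I3) holds for these pairs too.

\medskip
{\bf Step 3.} The whole core gets labelled.

Each move labels a new vertex, so the procedure stops, and at that point the entire list is labelled. Suppose that some pair is still waiting, and let $P_j$ be the first one. The labelled pairs are $P_0,\ldots,P_{j-1}$, so the last vertex $z$ of the list has $\beta(z)=j$. If $y$ is the parent of the head of $P_j$, then (I2) gives
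$$c\ge f(z)+j+1>f(y)+j=\tau_j.$$
Hence (a) applies, a contradiction. So no pair is waiting. It follows that all children of a labelled pair are labelled, and so is every pair whose head has a labelled parent. By induction on the depth, all of $F_0$ is labelled.

Now (I1) gives $c=s$ and (i), and (ii) holds by construction. The last vertex $z$ of the list has $\beta(z)=p$, so (I2) gives $f(z)\le s-p-1$ and (iii).
\end{proof}

Forests of stars are added by a familiar sorting argument.

\begin{lemma}\label{lem:stars}
Let $X$ be a set of $h$ unlabelled vertices whose parents are labelled, and let $c$ be an integer. The vertices of $X$ can be given pairwise distinct integer labels so that the edges to their parents have sums $c,\ldots,c+h-1$.
\end{lemma}

\begin{proof}
Order $X$ as $v_1,\ldots,v_h$ so that the labels of the parents satisfy $\lambda_1\ge\cdots\ge\lambda_h$. The labels $f(v_i)=c+i-1-\lambda_i$ are strictly increasing and give the required sums.
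\end{proof}

We can now prove the main Lemma. An edge is \emph{pendant} if one of its ends is a leaf.

\begin{lemma}\label{lem:twofold}
Every forest $F$ with $m$ edges has, for some bipartition, a twofold labelling in which the edge of sum $m-1$ is pendant.
\end{lemma}

\begin{proof}
Suppose first that every component has at least two edges. In this case we will also have $f\ge1$ on the whole of $U$.

Root each star component at a leaf, and each other component at a neighbour of a leaf. Every root then has a grandchild. Form the pairs and label the core by Lemma \ref{lem:core}. Let $q$ be the number of loose vertices, and label them by Lemma \ref{lem:stars} with $c=s$. Their parents have labels between $0$ and $s-p-1$, so
\begin{equation}\label{eq:loose}
p+1\le f(x)\le s+q-1\quad\text{for every loose vertex $x$.}
\end{equation}
Next label $W$ by Lemma \ref{lem:stars} with $c=s+q$. Paired vertices have labels at most $p$. Together with \eqref{eq:loose}, this shows that every $w\in W$ satisfies
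\begin{equation}\label{eq:leaves}
f(w)\ge
\begin{cases}
s-p&\text{if the parent of $w$ is paired,}\\
1&\text{if the parent of $w$ is loose.}
\end{cases}
\end{equation}
All labels are nonnegative and (L1) holds.

Let $U$ consist of the vertex with the larger label in each pair, together with all the children of loose vertices. The latter are leaves with no paired neighbour, so $U$ is independent. Moreover $f\ge1$ on $U$, by Lemma \ref{lem:core}(ii) and \eqref{eq:leaves}.

We check (L2). On $A\cap U$ the labels are $1,\ldots,p$. On $A\setminus U$ they are $0,\ldots,p-1$ and the distinct labels of the loose vertices, which exceed $p$. The set $B\cap U$ is contained in $W$, where $f$ is injective. Finally, $B\setminus U$ consists of $B\setminus W$, with distinct labels at most $s-p-1$, and of the vertices of $W$ with a paired parent, with distinct labels at least $s-p$.

If some component is not a star, then $W\ne\emptyset$ by the choice of its root, and the sum $m-1$ is on an edge at a vertex of $W$. Otherwise all edges are pendant.

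In the general case, let $x_iy_i$, $0\le i<h$, be the components with a single edge, and let $F'$ be the rest of $F$, possibly empty. Label $F'$ as above, and then add $\lceil h/2\rceil$ to its labels in $A$ and $\lfloor h/2\rfloor$ to its labels in $B$. Its sums become $h,\ldots,m-1$. Put $x_i$ in $A$ and $y_i$ in $B$, with
$$f(x_i)=\lceil i/2\rceil,\qquad f(y_i)=\lfloor i/2\rfloor,$$
and add to $U$ the vertices $x_i$ with $i$ odd and the vertices $y_i$ with $i$ even. Then (L1) and (L3) hold, and the edge of sum $m-1$ is pendant.

In each of the four sets in (L2), the new vertices have distinct labels. These labels are less than $\lceil h/2\rceil$ in $A\setminus U$, less than $\lfloor h/2\rfloor$ in $B\setminus U$, at most $\lceil h/2\rceil$ in $A\cap U$, and at most $\lfloor h/2\rfloor$ in $B\cap U$. Before the shift, the labels of $F'$ were nonnegative, and positive on $U$. Hence in each set the new labels are smaller than those of $F'$, and (L2) holds.
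\end{proof}

For example, the path with eight edges, rooted at its second vertex, receives the labels
$$7,\ \mathbf{0},\ 0,\ \mathbf{1},\ 1,\ \mathbf{2},\ 3,\ \mathbf{1},\ 5,$$
where the vertices of $A$ are shown in bold. The sums are $7,0,1,2,3,5,4,6$, and $U$ consists of the fourth and sixth vertices. Here $\tau_1=2$, but the counter is already $3$ when $P_1$ is labelled, so the head of $P_1$ takes the larger label.

\section{The decomposition}\label{sec:dec}

Throughout this Section, $F$ is a forest with $m$ edges and bipartition $(A,B)$, and $(f,U)$ is a twofold labelling of $F$. We write $u(v)=1$ for $v\in U$ and $u(v)=0$ otherwise. In a blow--up, $u$ serves as a second coordinate which separates equal labels.

\begin{lemma}\label{lem:blow}
The forest $F$ decomposes $K_{2m+1}(r)$ for all $r\ge2$, and $K_{am,bm}$ for all $a,b\ge2$.
\end{lemma}

\begin{proof}
Take $\Z_{2m+1}\times\Z_r$ as the vertex set of $K_{2m+1}(r)$, two vertices being adjacent when their first coordinates differ. For $z\in\Z_{2m+1}$ and $i,j\in\Z_r$ define
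\begin{equation}\label{eq:phi}
\varphi_{z,i,j}(v)=
\begin{cases}
\bigl(z-f(v),\ i+u(v)\bigr)&\text{if } v\in A,\\
\bigl(z+1+f(v),\ j+u(v)\bigr)&\text{if } v\in B.
\end{cases}
\end{equation}
For any $x\in A$ and $y\in B$ we have $1\le 1+f(x)+f(y)\le 2m-1$, so their images have different first coordinates. If the images of two vertices of the same class have equal first coordinates, then these vertices have the same label. By (L2) exactly one of them is in $U$, and the second coordinates differ since $r\ge2$. Thus each $\varphi_{z,i,j}$ is an embedding of $F$.

Each edge of $K_{2m+1}(r)$ can be written in a unique way as $\{(w,k),(w+d,l)\}$ with $1\le d\le m$. It is the image under $\varphi_{z,i,j}$ of an edge $xy$, with $x\in A$ and $y\in B$, if and only if
$$f(x)+f(y)=d-1,\qquad z=w+f(x),\qquad i=k-u(x),\qquad j=l-u(y).$$
By (L1) the first equation determines $xy$, and the others then determine $z,i,j$. So each edge is covered exactly once.

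For $K_{am,bm}$, take disjoint copies of $\Z_m\times\Z_a$ and $\Z_m\times\Z_b$ as the two sides. Use \eqref{eq:phi} with $z\in\Z_m$, $i\in\Z_a$ and $j\in\Z_b$, sending $A$ to the first side and $B$ to the second. The labels lie in $\{0,\ldots,m-1\}$, so these maps are injective by (L2). Every edge joins some $(w,k)$ in the first side to $(w+d,l)$ in the second, for a unique $d\in\{1,\ldots,m\}$, and the same equations show that it is covered exactly once.
\end{proof}

For complete graphs we turn $f$ into $r$ labellings, each injective on both classes, which share the sums $0,\ldots,rm-1$. This is where (L3) is used.

\begin{lemma}\label{lem:unfold}
For every $r\ge2$ there are maps $f_0,\ldots,f_{r-1}:V(F)\to\Z_{\ge0}$, each injective on $A$ and on $B$, such that every edge $xy$ with $f(x)+f(y)=\sigma$ satisfies
$$\{f_i(x)+f_i(y):0\le i<r\}=\{r\sigma,r\sigma+1,\ldots,r\sigma+r-1\}.$$
\end{lemma}

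\begin{proof}
Let $\pi$ be the permutation of $\{0,\ldots,r-1\}$ with $\pi(i)\equiv i+1\pmod r$, and put
$$
f_i(v)=rf(v)+
\begin{cases}
0&\text{if } v\in A\setminus U,\\
\pi(i)-i&\text{if } v\in A\cap U,\\
i&\text{if } v\in B\setminus U,\\
\pi(i)&\text{if } v\in B\cap U.
\end{cases}
$$
These values are nonnegative, because $f\ge1$ on $A\cap U$ and $\pi(i)-i>-r$. By (L2), $f_i$ is injective on each of the four sets. Modulo $r$ its values on them are $0$, $1$, $i$ and $i+1$ respectively, so $f_i$ is injective on $A$ and on $B$.

Since $U$ is independent, an edge of sum $\sigma$ has at most one end in $U$. Its sum under $f_i$ is $r\sigma+i$ if it has no end in $U$, and $r\sigma+\pi(i)$ if it has one. In both cases we obtain the required set as $i$ varies.
\end{proof}

\section{Proofs of the results}\label{sec:proofs}

\noindent{\bf Proof of Theorems \ref{thm:main} and \ref{thm:bip}.}
By Lemma \ref{lem:twofold} the given forest has a twofold labelling, and Lemma \ref{lem:blow} yields both decompositions. \qed

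\medskip

\noindent{\bf Proof of Theorem \ref{thm:complete}.}
Let $F$ be a forest with $m$ edges. By Lemma \ref{lem:twofold} it has a twofold labelling in which the edge of sum $m-1$ is $vw$, with $w$ a leaf. Take $f_0,\ldots,f_{r-1}$ from Lemma \ref{lem:unfold}. Each of the sums $0,\ldots,rm-1$ occurs on exactly one edge under exactly one of these maps.

Put $D=rm-t$. As $t\le r$, the sums $D,\ldots,rm-1$ all occur on $vw$. Let $I$ be the set of the $t$ indices $i$ with $f_i(v)+f_i(w)\ge D$. We realise $K_{2rm+1-t}\setminus K_t$ on the vertex set
$$\Z_{2D+1}\cup\{\infty_i:i\in I\},$$
the missing edges being those between the vertices $\infty_i$. For $0\le i<r$ define
$$\psi_i(x)=-f_i(x)\quad(x\in A),\qquad \psi_i(y)=1+f_i(y)\quad(y\in B),$$
with values in $\Z_{2D+1}$, subject to the following exceptions when $i\in I$. We set $\psi_i(w)=\infty_i$, and if $v$ is also a leaf we set $\psi_i(v)=-D$.

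Every vertex which is not exceptional for $i$ lies on an edge whose sum under $f_i$ is less than $D$, so its label is in $\{0,\ldots,D-1\}$. Hence $\psi_i$ maps the nonexceptional vertices of $A$ injectively into $\{-(D-1),\ldots,0\}$, and those of $B$ injectively into $\{1,\ldots,D\}$. These two sets and $\{-D\}$ are pairwise disjoint in $\Z_{2D+1}$. Therefore $\psi_i$ is an embedding of $F$.

Among the edges of the $r$ copies $\psi_i(F)$, those inside $\Z_{2D+1}$ have each of the differences $\pm1,\ldots,\pm D$ exactly once, and there is exactly one edge at each $\infty_i$. Translate these copies by all elements of $\Z_{2D+1}$, keeping the vertices $\infty_i$ fixed. The translates of an edge of difference $\pm d$ are all the edges of that difference, each once. The translates of an edge at $\infty_i$ are all the edges at $\infty_i$, each once. So the $r(2D+1)$ translated copies form the required decomposition. \qed

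\medskip

\noindent{\bf Proof of Corollary \ref{cor:four}.}
The first three graphs arise from Theorem \ref{thm:complete} with $r=2$ and $t=2,1,0$. The last one is $K_{2m+1}(2)$, which is covered by Theorem \ref{thm:main}. \qed

\medskip

\noindent{\bf Proof of Corollary \ref{cor:odd}.}
Apply Theorem \ref{thm:complete} with $m+1$ in place of $m$. Since $r+1=2t$, the order of the host graph is $2r(m+1)+1-t=r(2m+1)+t$. The last assertion is the case $r=3$. \qed

\end{document}
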